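# A short proof of the Hamiltonian criterion for third-order nonlocal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casati, Ferapontov, Pavlov and Vitolo found necessary and sufficient conditions for a class of third-order nonlocal operators to be Hamiltonian. We give a short, complete proof of their theorem. The coefficients of the operator form one metric connection of rank $n+1$, and a covariant variation gives an exact formula for the Jacobi expression. Sufficiency is immediate from this formula, and necessity follows from three leading terms.

## 1. The theorem and its background

Let $g^{ij},c^{ij}_k,w^i_k$ be smooth functions on an open set $U\subset\mathbb R^n$, with $\det(g^{ij})\ne0$. Write $\partial=\partial_x$ and
$$A=\partial B\,\partial,\qquad B^{ij}=g^{ij}\partial+c^{ij}_ku^k_x+W^i\partial^{-1}W^j,\qquad W^i=w^i_ku^k_x .$$
Repeated indices are summed from $1$ to $n$, and a comma denotes a partial derivative.

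**Theorem** ([1, Theorem 1]). *The operator $A$ is Hamiltonian if and only if*

- (a) $g^{ij}=g^{ji}$,
- (b) $g^{ij}_{,k}=c^{ij}_k+c^{ji}_k$,
- (c) $c^{ij}_sg^{sk}+c^{kj}_sg^{si}=0$,
- (d) $c^{ij}_sg^{sk}+c^{jk}_sg^{si}+c^{ki}_sg^{sj}=0$,
- (e) $g^{is}w^k_s+g^{ks}w^i_s=0$,
- (f) $g^{ks}w^j_{s,l}+g^{js}_{,l}w^k_s-c^{jk}_sw^s_l+c^{kj}_sw^s_l=0$,
- (g) $g^{ks}c^{ij}_{s,l}+c^{kj}_sg^{si}_{,l}+c^{ki}_sc^{sj}_l-c^{ik}_sc^{sj}_l+g^{ks}w^i_sw^j_l=0$.

**Previous work.** The local case $w=0$ goes back to Doyle and Potemin [6, 7]. The proof in [1] expands the Jacobi identity of a nonlocal Poisson vertex algebra into 22 types of coefficients. It reduces these to 11 by symmetry and splits each by jet variables. Five of the resulting equations give (c)–(g). All the others must then be shown to be algebraic or differential consequences of these, a verification that is reported but not printed.

Later work turned this expansion into general algorithms, using distributions, operators and vertex algebras [2], odd variables [3], and computer algebra [4]. I know of no proof of the theorem that avoids the expansion.

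**What is new.** The theorem belongs to [1]. The contribution here is the exact formula (6) and the proof of both implications from it. No normal form for nonlocal terms is needed, and there are no leftover coefficients to check. The proof covers every $n$, every signature of $g$, and every $w$, including those with zeros. It assumes neither the local case nor any lemma of [1].

The connection we use is modelled on the Gauss–Weingarten equations behind Ferapontov's first-order operators [8]. The extra dimension is also suggested by the Dirac reduction in [1]. The auxiliary variable $\partial^{-1}(W\cdot p)$ is standard [9, 2].

## 2. Definitions

Let $\delta_v$ denote the variation of $u$ in the direction $v$, with test covectors $\varphi,\chi,\psi$ held fixed. As usual [2, §3.1], $A$ is *Hamiltonian* if $A^*=-A$ and
$$J=\sum_{\rm cyc}\int\varphi\cdot(\delta_{A\psi}A)\chi \tag{1}$$
vanishes for all $\varphi,\chi,\psi$. The sum is over their three cyclic permutations. There are two standard ways to interpret $\partial^{-1}$ and $\int$, and the proof works for both.

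**Analytic setting.** The curve $u:\mathbb R\to U$ and the test covectors are smooth, $u_x,\varphi,\chi,\psi$ have compact support, and $\partial^{-1}=\frac12\big(\int_{-\infty}^x-\int_x^\infty\big)$.

**Formal setting.** The test covectors are
$$\varphi=\varphi_0e^{\lambda x},\qquad\chi=\chi_0e^{\mu x},\qquad\psi=\psi_0e^{\nu x}, \tag{2}$$
where $\varphi_0,\chi_0,\psi_0$ are constant and $\lambda,\mu,\nu$ are indeterminates. Expressions have the form $Fe^{\kappa x}$. Here $F$ is a series of homogeneous rational functions of $\lambda,\mu,\nu$, of decreasing degrees, with differential polynomials as coefficients.

The operators $\partial$ and $\partial^{-1}$ act on $F$ as $\kappa+\partial$ and $\sum_{m\ge0}\kappa^{-m-1}(-\partial)^m$. The second is never applied with $\kappa=\lambda+\mu+\nu$. On a trilinear expression, $\int$ drops the exponential and substitutes $\nu=-\lambda-\mu-\partial$ by Taylor's formula, with $\partial$ acting on the coefficients. Holomorphic data on $U\subset\mathbb C^n$ are also allowed in this setting.

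This is the setting of [1, 5]; see [2, §4.2]. Indeed, put $\{u^j{}_\mu u^i\}=A^{ij}(\mu)$ and take $\varphi_0,\chi_0,\psi_0=du^i,du^j,du^k$. By the master formula, the integrand displayed in (1) is $\{u^k{}_\nu\{u^j{}_\mu u^i\}\}$ times the exponential. Skew-symmetry then gives
$$-J=\{u^i{}_\lambda\{u^j{}_\mu u^k\}\}-\{u^j{}_\mu\{u^i{}_\lambda u^k\}\}-\{\{u^i{}_\lambda u^j\}_{\lambda+\mu}u^k\}.$$

In both settings, $\delta_v$ commutes with $\partial^{\pm1}$ and we may integrate by parts. Formally, this is because $\int$ annihilates the image of $\lambda+\mu+\nu+\partial$. Analytically, the only boundary term below that lacks compact support has the form $(\partial^{-1}f_1)(\partial^{-1}f_2)$. Each factor takes opposite values at $\pm\infty$, so this term contributes zero.

## 3. The conditions in terms of one connection

The nonlocal part of $B$ is skew-adjoint. Hence $A+A^*=\partial(B+B^*)\partial$, where
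$$(B+B^*)^{ij}=(g^{ij}-g^{ji})\partial+(c^{ij}_k+c^{ji}_k-g^{ji}_{,k})u^k_x .$$
So $A^*=-A$ is equivalent to (a) and (b). **We assume (a) and (b) from now on.**

Let $E=TU\oplus\mathbb Re_0$, let $e_1,\dots,e_n$ be the coordinate frame of $TU$, and put $e^j=g^{ij}e_i$. Give $E$ the symmetric bilinear form
$$\langle e_i,e_j\rangle=g_{ij},\qquad\langle e_i,e_0\rangle=0,\qquad\langle e_0,e_0\rangle=1,$$
where $(g_{ij})$ is the inverse of $(g^{ij})$. Define a connection on $E$ by
$$\nabla_ke^j=c^{ij}_ke_i-w^j_ke_0,\qquad\nabla_ke_0=w^i_ke_i. \tag{3}$$
By (b), it preserves the form. Pairing $\nabla_ke_j$ with $e^s$ and $e_0$ therefore gives
$$C_{jk}:=-\nabla_ke_j=g_{ji}C^i_k,\qquad\text{where}\quad C^i_k:=c^{is}_ke_s+w^i_ke_0 .$$

**Lemma 1.** *Conditions (c)–(g) together are equivalent to*

- (I) $C_{jk}=-C_{kj}$,
- (II) $\langle e_i,C_{jk}\rangle+\langle e_j,C_{ki}\rangle+\langle e_k,C_{ij}\rangle=0$,
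- (III) *each section $C_{jk}$ of $E$ is parallel:* $\nabla_lC_{jk}=0$.

*Proof.* Lowering $i,j,k$ in $c^{ij}_sg^{sk}$ gives $\langle e_j,C_{ik}\rangle$. Lowering $i,k$ in $w^i_sg^{sk}$ gives $\langle e_0,C_{ik}\rangle$. Thus (c) and (e) together are (I), and (d) is (II).

Assume these conditions. Differentiating $g^{im}C_{ms}=c^{ij}_se_j+w^i_se_0$ gives
$$g^{im}\nabla_lC_{ms}=(c^{ij}_{s,l}+w^i_sw^j_l)e_j+w^i_{s,l}e_0-g^{im}_{,l}C_{ms}-c^{im}_sC_{ml}.$$
Multiply by $g^{ks}$. We have $-g^{ks}C_{ms}=C^k_m$ by (I), and $-g^{ks}c^{im}_s=(c^{ki}_s-c^{ik}_s)g^{sm}$ by (c) and (d). Hence
$$g^{ks}g^{im}\nabla_lC_{ms}=g^{ks}(c^{ij}_{s,l}+w^i_sw^j_l)e_j+g^{ks}w^i_{s,l}e_0+g^{is}_{,l}C^k_s+(c^{ki}_s-c^{ik}_s)C^s_l .$$
The coefficient of $e_j$ is the left side of (g). The coefficient of $e_0$ is the left side of (f), with $i$ in place of $j$. ∎

For tangent vectors $\alpha,\beta,t$, write
$$C(\alpha,\beta)=\alpha^j\beta^kC_{jk},\qquad w(\alpha,\beta)=\langle e_0,C(\alpha,\beta)\rangle=g_{ji}w^i_k\alpha^j\beta^k.$$
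Split $C=H+K$ into its symmetric part $H$ and its skew part $K$, and put
$$T(t;\alpha,\beta)=t^l\alpha^j\beta^k\,\nabla_lK_{jk},\qquad R(\alpha,t)=\alpha^kt^l\,[\nabla_k,\nabla_l].$$
The curvature $R(\alpha,t)$ is a skew-adjoint endomorphism of $E$. Since $\nabla_ke_j=-C_{jk}$,
$$R(\alpha,t)\beta=T(t;\beta,\alpha)-T(\alpha;\beta,t)\qquad\text{if }H=0. \tag{4}$$

## 4. An exact formula for $J$, and sufficiency

Let $D$ be the covariant $x$-derivative along $u$. Put $p=\varphi_x$ and define
$$\xi=p_je^j+\partial^{-1}(W\cdot p)\,e_0,\qquad X=(Bp)^ie_i .$$
By (3), the $e_0$-component of $D\xi$ is $-W\cdot p+W\cdot p=0$, and its $e_i$-component is $(Bp)^i$. Thus
$$D\xi=X,\qquad\langle\xi,e_j\rangle=p_j. \tag{5}$$
Define $(\eta,Y)$ from $\chi$ and $(\zeta,Z)$ from $\psi$ in the same way. We write $X_x=(\partial X^i)e_i$ for the componentwise derivative, so that $A\varphi=X_x$.

**Lemma 2.** *Under (a) and (b) alone,*
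$$-J=\sum_{\rm cyc}\int\Big(\langle\zeta,\,H(X,Y_x)-H(X_x,Y)\rangle-\langle Z,K(X,Y)\rangle+\langle\zeta,\,R(Y_x,u_x)\xi-T(u_x;X,Y)\rangle\Big). \tag{6}$$

*Proof.* Let $\delta=\delta_{A\psi}$, so that $\delta u=Z_x$. Let $\nabla_\delta$ be the covariant derivative along this variation. Integration by parts and (5) give
$$-\int\varphi\cdot(\delta A)\chi=\int\delta(\varphi_x\cdot B\chi_x)=\int\delta\langle\xi,D\eta\rangle .$$
Use $\nabla_\delta D-D\nabla_\delta=R(Z_x,u_x)$ and integrate by parts again. The right side becomes
$$\int\Big(\langle\nabla_\delta\xi,Y\rangle-\langle\nabla_\delta\eta,X\rangle+\langle\xi,R(Z_x,u_x)\eta\rangle\Big).$$
Since $X$ and $Y$ are tangent, the variations of the nonlocal components of $\xi$ and $\eta$ do not contribute. Explicitly, $\langle\xi,e_j\rangle=p_j$ is not varied, so $\langle\nabla_\delta\xi,e_j\rangle=\langle\xi,C_{jk}\rangle Z^k_x$, and likewise for $\eta$. We obtain
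$$\int\Big(\langle\xi,C(Y,Z_x)\rangle-\langle\eta,C(X,Z_x)\rangle+\langle\xi,R(Z_x,u_x)\eta\rangle\Big).$$
Summing cyclically and relabelling,
$$-J=\sum_{\rm cyc}\int\langle\zeta,\;C(X,Y_x)-C(Y,X_x)+R(Y_x,u_x)\xi\rangle .$$
Finally, the skew part of $C$ contributes
$$K(X,Y_x)+K(X_x,Y)=D\big(K(X,Y)\big)-T(u_x;X,Y).$$
Integrating by parts with $D\zeta=Z$ gives (6). ∎

**Proof of sufficiency.** Assume (I)–(III). Then $H=0$ and $T=0$. By (4), $R$ annihilates $TU$. A skew-adjoint map that annihilates a hyperplane is zero, so $R=0$. Only $\sum_{\rm cyc}\langle Z,K(X,Y)\rangle$ remains in (6), and it vanishes by (II). Hence $J=0$. ∎

## 5. Necessity

Assume $J=0$. Write the integrand of (6) in the frame $e_0,\dots,e_n$. Assign order $-1$ to $\xi^0$, order $0$ to $\xi^i$, order $1$ to $X^i$ and order $2$ to $X^i_x$. Do the same for $(\eta,Y)$ and $(\zeta,Z)$, and add orders in products. Consider the substitution
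$$\xi\mapsto\alpha+\lambda^{-1}w(\alpha,t)\,e_0,\qquad X\mapsto\lambda\alpha,\qquad X_x\mapsto\lambda^2\alpha,\qquad u_x\mapsto t, \tag{7}$$
with $(\beta,\mu)$ and $(\gamma,\nu)$ in place of $(\alpha,\lambda)$ for the other two arguments.

**Lemma 3.** *Suppose that all nonzero terms of the integrand have order at most $d$. Let $\sigma_d$ be the result of applying (7) to the terms of order $d$. Then the rational function $\sigma_d$ vanishes on the plane $\lambda+\mu+\nu=0$, at every point of $U$ and for all tangent vectors $\alpha,\beta,\gamma,t$.*

*Proof.* Take the covectors (2), and let $\alpha,\beta,\gamma$ be $\varphi_0,\chi_0,\psi_0$ with the index raised. At a given point, these vectors and $t=u_x$ are arbitrary. Each component of $\xi,X,X_x$ equals $\lambda e^{\lambda x}$ times its value in (7), up to terms of lower degree. In the formal setting, the part of $-J$ of degree $d+3$ is therefore $\lambda\mu\nu\,\sigma_d$ restricted to the plane.

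In the analytic setting, extend $J$ complex-linearly and multiply the covectors (2) by a bump function $\theta(x)$. Take $(\lambda,\mu,\nu)=\sqrt{-1}\,N(\lambda_0,\mu_0,\nu_0)$, where $\lambda_0,\mu_0,\nu_0$ are nonzero real numbers with sum zero, and let $N\to\infty$. For $f\in C_c^\infty$, integration by parts gives $\partial^{-1}(fe^{\lambda x})=(f/\lambda+O(N^{-2}))e^{\lambda x}$ uniformly in $x$. Hence
$$-J=\lambda\mu\nu\int\theta^3\sigma_d\,dx+O(N^{d+2}).$$
The first term is homogeneous of degree $d+3$ in $N$, so it vanishes. Since $\theta$ and $u$ are arbitrary, $\sigma_d=0$. ∎

We apply Lemma 3 three times. Below, "$\to$" denotes the limit as $(\lambda,\mu,\nu)$ tends to $(1,-1,0)$ within the plane.

**Order 3.** All terms of (6) have order at most $3$, and
$$\sigma_3=\sum_{\rm cyc}\lambda\mu(\mu-\lambda)\langle\gamma,H(\alpha,\beta)\rangle-\lambda\mu\nu\sum_{\rm cyc}\langle\gamma,K(\alpha,\beta)\rangle\ \to\ 2\langle\gamma,H(\alpha,\beta)\rangle .$$
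So $H$ has no tangential part. That is, $H=h\,e_0$, where $h$ is the symmetric part of the bilinear form $w$. The equation $\sigma_3=0$ now gives (II), and the terms $\langle Z,K(X,Y)\rangle$ cancel in (6).

**Order 2.** The remaining terms have order at most $2$, and
$$\sigma_2=\sum_{\rm cyc}\Big(\frac{\lambda\mu(\mu-\lambda)}{\nu}\,w(\gamma,t)\,h(\alpha,\beta)+\big\langle\gamma,\ \mu^2R(\beta,t)\alpha-\lambda\mu\,T(t;\alpha,\beta)\big\rangle\Big).$$
Thus $\nu\sigma_2\to2w(\gamma,t)h(\alpha,\beta)$, so at each point $w=0$ or $h=0$. Since $h$ is the symmetric part of $w$, we have $h=0$ in both cases. This proves (I).

Now $\sigma_2$ has no poles. By skew-adjointness of $R$, we get $\sigma_2\to\langle\gamma,V(t;\alpha,\beta)\rangle$, where
$$V(t;\alpha,\beta):=T(t;\alpha,\beta)+R(\beta,t)\alpha-R(\alpha,t)\beta .$$
By (4),
$$V(t;\alpha,\beta)=3T(t;\alpha,\beta)+T(\alpha;\beta,t)+T(\beta;t,\alpha).$$
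Let $\mathfrak S$ denote the cyclic sum over $t,\alpha,\beta$. Then $V=2T+\mathfrak ST$ and $\mathfrak SV=5\,\mathfrak ST$, so
$$T=\tfrac12V-\tfrac1{10}\mathfrak SV. \tag{8}$$
Since $V$ has no tangential part, neither has $T$. By (4), neither has $R(\alpha,t)\beta$ for tangent $\beta$. So all terms of order $2$ in (6) vanish.

**Order 1.** The remaining terms have order at most $1$. The terms of $\sigma_1$ with denominator $\nu$ are those coming from $\zeta^0$, namely
$$\frac{w(\gamma,t)}{\nu}\Big(\big\langle e_0,\ \mu^2R(\beta,t)\alpha-\lambda\mu\,T(t;\alpha,\beta)\big\rangle+\lambda^2\langle\beta,R(\alpha,t)e_0\rangle\Big).$$
Hence
$$0=\nu\sigma_1\ \to\ w(\gamma,t)\,\langle e_0,V(t;\alpha,\beta)\rangle .$$
At a point where $w\ne0$, the first factor is a nonzero polynomial in the vectors, so the second factor vanishes identically. Then $V=0$, and $T=0$ by (8).

On the interior of the set $\{w=0\}$, the sections $C_{jk}$ are tangent and (3) preserves $TU$. There $T$ is tangent and has no tangential part, so again $T=0$.

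These two open sets have dense union in $U$. By continuity, $T=0$ everywhere, which is (III).

We have proved (I)–(III), and Lemma 1 gives (c)–(g). This completes the proof of the theorem. ∎
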